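\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{assum}{Assumption}
\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Minimax Optimality of Adaptive Nearest Neighbor Methods for Each Feature Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the feature density is not bounded away from zero, the $k$ nearest neighbor (kNN) method should use a different $k$ at each test point. Existing guarantees for such rules need extra conditions on the density or lose logarithmic factors, and they are optimal only for the worst density in a class. We analyze a rule that reads $k$ off the neighbor distances. It attains the rate of Zhao and Lai without their additional assumption. We show that the logarithm at their critical tail exponent is necessary, and we obtain a polynomially faster rate in the whole range not covered by their minimax lower bound. For H\"older smoothness $s\le1$ and margin exponent $\alpha\le1/s$, we prove that the rule is minimax optimal for each feature distribution separately, up to a distribution-free constant and an additive term that is negligible for every density when $d\ge2$. A version with no tuning parameter remains optimal for every density if $\alpha s<d/2$, and we show that this threshold is sharp for $d=1$. For regression with $s\le 1$, we determine the minimax risk up to constants for every feature distribution and every sample size.
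\end{abstract}
\begin{IEEEkeywords}
kNN, classification, regression, minimax rate, adaptation
\end{IEEEkeywords}

\section{Introduction}
A supervised learning method predicts a target $Y$ from a feature vector $\X\in\mathbb{R}^d$ after seeing $N$ independent copies of $(\X,Y)$. It is judged by the speed at which its risk approaches the Bayes risk. This speed depends on the smoothness of the regression function and on how the features are spread over the space.

The kNN method averages the targets of the $k$ training samples closest to the test point. If the feature density is bounded below on a regular support, one well chosen $k$ gives the minimax rate \cite{AT,CD}. Otherwise $k$ should be smaller where samples are scarce. Gadat, Klein and Marteau \cite{GKM} choose it from the true density, and Cannings, Berrett and Samworth \cite{CBS} from unlabeled data. For regression, Kohler, Krzy\.zak and Walk \cite{KKW} reach the classical rate with a variable bandwidth under a moment condition. Zhao and Lai \cite{ZL} choose $k$ from the number of samples in a ball of fixed radius. For second order smoothness, their bound matches their minimax lower bound where the latter applies, apart from a logarithm at one tail exponent. It needs an additional assumption that compares the density with its average over that ball.

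Another line of work lets the labels determine $k$ \cite{BDFM,PS,ZL2,RK,RCS}. In particular, Reeve and Kab\'an \cite{RK} and Reeve, Cannings and Samworth \cite{RCS} need neither the additional assumption nor the H\"older exponent, but their bounds, which hold with high probability, carry logarithmic factors. So do the recent regression bounds of Zamolodtchikov \cite{Zam}. In all these works, optimality refers to the least favorable feature distribution in a class. For a given distribution, Ga\"iffas \cite{Gai} and Schmidt-Hieber and Zamolodtchikov \cite{SZ} find the optimal local rate of univariate regression in a weighted uniform norm, under regularity conditions such as doubling. We know of no corresponding result for the excess risk under an arbitrary feature distribution.

This paper makes three contributions.

Firstly, we strengthen the main theorem of \cite{ZL}. We remove its additional assumption and allow any smoothness exponent. We prove that its logarithmic factor cannot be removed. Where the minimax lower bound of \cite{ZL} does not apply, we improve the exponent itself.

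Secondly, we prove optimality for each feature distribution. For H\"older exponent $s\le1$ and margin exponent $\alpha\le1/s$, our rule is within a constant factor and a small additive term of the best method that knows the feature distribution. No density, tail, minimal mass or doubling condition is imposed. For regression there is no additive term. This is our main result (Theorems \ref{thm:each} and \ref{thm:reg}).

Thirdly, we give a version with no tuning parameter that adapts to the smoothness with no logarithmic loss. This holds in the tail classes of \cite{ZL}, except on one boundary of the parameter space, and for every density if $\alpha s<d/2$. We also show that such adaptation is impossible for the uniform distribution on an interval when $1/2<\alpha s<1$.

Section \ref{sec:form} defines the methods. Sections \ref{sec:cla} and \ref{sec:reg} treat classification and regression, Section \ref{sec:ex} works out two examples, and Section \ref{sec:conc} concludes. Complete proofs are in the appendices.

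\section{Problem Formulation and Proposed Method}\label{sec:form}
Let $\mu$ be the distribution of $\X$ and let $\eta(\x)=\E[Y|\X=\x]$. We write $\Ex(g)=R-R^*$ for the excess risk of a method $g$, averaged over the training samples. In classification, $Y\in\{-1,1\}$ and
\[
\Ex(g)=\E\big[|\eta(\X)|\one(g(\X)\ne\sign\eta(\X))\big],
\]
with $\sign0=1$. In regression, $\Ex(g)=\E[(g(\X)-\eta(\X))^2]$.

Distances are measured in a fixed norm, and $B(\x,r)$ is the open ball. Unless stated otherwise, the constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on $d$, the norm, and the parameters of the assumptions in force. They do not depend on $N$, $\mu$ or $\eta$.

\subsection{Proposed adaptive kNN method}
Order the $N\ge2$ samples by their distance from $\x$, breaking ties with independent uniform variables. Let $\rho_i(\x)$ and $Y^{(i)}$ be the distance and the target of the $i$-th neighbor. Put $\bar Y_k=k^{-1}\sum_{i\le k}Y^{(i)}$ and $\bar Y_0=0$. For $b\ge0$, define
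\begin{equation}\label{eq:k}
k_b(\x)=\max\{k\in\{1,\ldots,N-1\}:\rho_{k+1}(\x)\le k^{-b}\},
\end{equation}
with $k_b=0$ if the set is empty. The regression estimate is $\hat\eta_b=\bar Y_{k_b}$, and the classifier is $g_b=\sign\hat\eta_b$. We say that $b\ge0$ is \emph{matched} to the smoothness $s$ if
\[
\frac1{2s}-\frac1{\ln N}\le b\le\frac1{2s}.
\]
In the setting of \cite{ZL}, $b=1/4$ is matched in every dimension.

Rule \eqref{eq:k} balances the bias $\rho_{k+1}^s$ against the noise $k^{-1/2}$. Kpotufe \cite{Kp} used this balance, with a logarithmic factor, to adapt to the intrinsic dimension. Because \eqref{eq:k} uses $\rho_{k+1}$, the event $k_b=k$ carries no information on the positions of the first $k$ neighbors inside their ball. This lets us work with smoothness of ball averages only.

\subsection{Proposed tuning-free method}
Let $n=\lfloor N/2\rfloor$, $\ell=\lceil\ln N\rceil$ and $\mathcal{B}=\{0,1/\ell,2/\ell,\ldots,\ell\}$. Candidates are built from the first $n$ samples and compared on the next $n$.

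For classification we start from a pilot $\tilde g$ of the type introduced in \cite{BDFM}. It returns $\sign\bar Y_k$ for the smallest $k\le n-1$ with $|\bar Y_k|\ge2\sqrt{\ell/k}$, and returns $1$ if there is no such $k$. The candidates are
\[
g_{b,K}(\x)=\begin{cases}g_b(\x)&\text{if }k_b(\x)<K,\\ \tilde g(\x)&\text{otherwise,}\end{cases}
\qquad b\in\mathcal{B},\quad K=1,\ldots,n.
\]
Let $S(g)$ be the number of validation errors of $g$, and let $\Delta(g)$ be the number of validation points at which $g\ne\tilde g$. The final classifier $\hat g$ is a candidate that minimizes
\begin{equation}\label{eq:select}
S(g)+\sqrt{2y\Delta(g)},\qquad y=\ln(3Nn|\mathcal{B}|).
\end{equation}
This is a variance penalty in the spirit of \cite{MP}, centered at the pilot.

For regression, we clip each $\hat\eta_b$, $b\in\mathcal{B}$, to $[-\ell,\ell]$. The final estimate $\hat\eta$ is the one with the smallest squared validation error.

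\section{Classification}\label{sec:cla}
We first bound the risk of $g_b$, then prove lower bounds, and finally turn to $\hat g$. Each theorem states which of the following conditions it uses.

\begin{assum}\label{ass:basic}
For positive constants $\alpha,\beta,s,C_a,C_b,C_c,C_d,D$:

(a) $\PP(0<|\eta(\X)|\le t)\le C_at^\alpha$ for all $t>0$;

(b) $\mu$ has a density $f$, and $\PP(f(\X)\le t)\le C_bt^\beta$ for all $t>0$;

(c) $|\E[Y|\X\in B(\x,r)]-\eta(\x)|\le C_cr^s$ for all $r>0$ and all $\x$ in the support of $\mu$;

(d) $\mu(B(\x,r))\ge C_df(\x)\operatorname{Vol}(B(\x,r))$ for all $\x$ and $0<r<D$.
\end{assum}

For $s=2$ this is Assumption 1 of \cite{ZL}. Their main theorem \cite[Theorem 3]{ZL} also requires, for a fixed radius $A$ and $q=4/(d+4)$,
\begin{equation}\label{eq:extra}
\PP\big(f(\X)<t^{1-q}\mu(B(\X,A))^q\big)\le C_b't^\beta\quad\text{for all }t>0.
\end{equation}
We never use \eqref{eq:extra}.

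The accuracy available at a point is measured by
\begin{equation}\label{eq:delta}
\delta_N(\x)=\inf\big(\{t\in(0,1]:Nt^2\mu(B(\x,t^{1/s}))\ge1\}\cup\{1\}\big).
\end{equation}
This is a version, without the logarithm, of the local rate or spread function of \cite{Gai,SZ}. We also put
\[
T_N(t)=\mu(\delta_N>t),\qquad
\Lambda_N=\sup_{u\ge1}\frac{\E[|\eta(\X)|\one(|\eta(\X)|\le u\delta_N(\X))]}{u^{1+\alpha}},\qquad
\lambda=\frac{s}{2s+d}.
\]

\subsection{Convergence rate of the proposed adaptive kNN classifier}
\begin{thm}\label{thm:upper}
Let $b$ be matched to $s$.

(A) For any $\mu$, under Assumption \ref{ass:basic} (a) and (c),
\begin{equation}\label{eq:general}
\Ex(g_b)\lesssim\Lambda_N\lesssim\int_0^1\min\{t^\alpha,T_N(t)\}\,dt.
\end{equation}

(B) Under Assumption \ref{ass:basic} (a)--(d), $\Ex(g_b)\lesssim\Lambda_N\lesssim\psi_N$, where
\[
\psi_N=\begin{cases}
N^{-\frac{s\beta(\alpha+1)}{\beta d+s(\alpha+2\beta)}}&\text{if }\beta>\lambda,\\
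N^{-\beta}\ln N&\text{if }\beta=\lambda,\\
N^{-\beta}&\text{if }\beta<\lambda.
\end{cases}
\]

(C) If in addition $\beta>1$, then with $d'=d\beta/(\beta-1)$,
\[
\Ex(g_b)\lesssim\Lambda_N\lesssim N^{-\frac{s(\alpha+1)}{2s+d'}}.
\]
This is polynomially smaller than $\psi_N$ exactly when $\beta(s\alpha-d)>s\alpha$.
\end{thm}
\begin{proof}
(Outline) The error $\hat\eta_b(\x)-\eta(\x)$ has Gaussian tails at scale $\delta_N(\x)$. Integrating these tails gives (A), and (B) follows by bounding $T_N$. For (C), applying (b) and (d) repeatedly shows that every ball of radius $r\le 1$ centered in the support has mass at least $cr^{d'}$. See Appendix \ref{app:upper}.
\end{proof}

For $s=2$, $\psi_N$ is the rate in \cite[Theorem 3]{ZL}. The range in which (C) improves on it is precisely the range excluded from the minimax lower bound \cite[Theorem 2]{ZL}.

The proof of (B) uses only the inequality $\mu(B(\x,r))\gtrsim f(\x)r^d$ for $r\le1$ and the tail bound on $f$. Hence (B) also holds when $f$ is a lower density and $d$ is an intrinsic dimension in the sense of \cite{RK,RCS}. The same is true of Theorem \ref{thm:free} (A) below.

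\subsection{Minimax convergence rate}
\begin{thm}\label{thm:class}
Let $\mathcal{S}$ be the set of pairs $(f,\eta)$ that satisfy Assumption \ref{ass:basic}, with $C_a,C_b$ sufficiently large and $C_d$ sufficiently small. If $\beta(s\alpha-d)\le s\alpha$, then for large $N$,
\[
\inf_g\sup_{(f,\eta)\in\mathcal{S}}\Ex(g)\asymp\psi_N.
\]
\end{thm}
\begin{proof}
(Outline) We apply Assouad's method to a density that has hard regions at about $\ln N$ different scales. When $\beta=\lambda$, each scale contributes $N^{-\beta}$. See Appendix \ref{app:class}.
\end{proof}

The powers of $N$ in this lower bound are known for $s=2$ \cite{ZL}, and related bounds for $s\le1$ are in \cite{GKM,RK}. The new part is the logarithm, which closes the gap between Theorems 2 and 3 of \cite{ZL}.

Theorem \ref{thm:class} does not say whether a better method exists for the feature distribution at hand. To answer this, fix $\mu$ and $s\le1$. Let $\HH(\mu)$ be the set of functions $\eta:\mathbb{R}^d\to[-1,1]$ that satisfy Assumption \ref{ass:basic} (a) and
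\begin{equation}\label{eq:holder}
|\eta(\x)-\eta(\x')|\le C_c\norm{\x-\x'}^s\quad\text{for all }\x,\x'.
\end{equation}
Condition \eqref{eq:holder} implies (c). Define
\[
\MM_N(\mu)=\inf_g\sup_{\eta\in\HH(\mu)}\Ex(g),
\]
where $g$ may depend on $\mu$ and on all the parameters.

\begin{thm}\label{thm:each}
Let $s\le1$ and $\alpha s\le1$, and let $b$ be matched to $s$. For every Borel probability measure $\mu$ on $\mathbb{R}^d$ and every $N\ge2$,
\begin{equation}\label{eq:each}
\sup_{\eta\in\HH(\mu)}\Ex(g_b)\lesssim\sup_{\eta\in\HH(\mu)}\Lambda_N\lesssim\MM_N(\mu)+N^{-\frac{1+\alpha}{2+\alpha}}.
\end{equation}
If $\mu$ has a density and $\alpha s<d$, then $\liminf_NN^{\lambda(1+\alpha)}\MM_N(\mu)>0$, and the last term in \eqref{eq:each} is $o(\MM_N(\mu))$.
\end{thm}
\begin{proof}
(Outline) Given $\eta\in\HH(\mu)$, we place bumps with unknown signs on the set where $|\eta|\lesssim\delta_N$. The difficulty is to preserve the margin condition, since without doubling most of the mass under a bump may lie near its edge. We choose each radius so that the edge has little mass, and we discard bumps until the margin condition holds. The construction is used twice. The first use, at a single scale, bounds the mass around the hard set in terms of $\MM_N(\mu)$. This bound allows the second use to combine all scales with no logarithmic loss. See Appendix \ref{app:each}.
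\end{proof}

The condition $\alpha s<d$ is automatic here when $d\ge2$. In that case, for no density does knowledge of the density, or any amount of unlabeled data, improve the minimax rate over $\HH(\mu)$.

\subsection{Convergence rate of the tuning-free classifier}
Sample splitting is known to adapt to the smoothness when the probability of disagreeing with the Bayes rule is controlled by the excess risk \cite{Lec}. Assumption \ref{ass:basic} (a) gives no such control, because $\eta$ may vanish on a large set. Disagreements on that set add noise to the validation error. The pilot and the penalty in \eqref{eq:select} confine the comparison to the region where samples are scarce.

\begin{thm}\label{thm:free}
Let $N\ge4$ and $\ell\ge1/(2s)$. For any $\mu$, under Assumption \ref{ass:basic} (a) and (c), and for all $t>0$,
\begin{equation}\label{eq:free}
\Ex(\hat g)\lesssim\Lambda_N+(t\sqrt\ell)^{1+\alpha}+\sqrt{\frac{\ell\,T_N(t)}N}+\frac\ell N.
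\end{equation}
This has the following consequences.

(A) Under Assumption \ref{ass:basic} (a)--(d), $\Ex(\hat g)\lesssim\psi_N$ whenever $\beta(s\alpha-d)\ne s\alpha$. This includes all $\beta\le1$.

(B) Let $s\le1$, $\alpha s\le1$ and $\alpha s<d/2$. There is a constant $C$ such that, for every $\mu$ with a density,
\[
\limsup_{N\to\infty}\frac{\sup_{\eta\in\HH(\mu)}\Ex(\hat g)}{\MM_N(\mu)}\le C.
\]
\end{thm}
\begin{proof}
(Outline) We compare $\hat g$ with $g_{b,K}$ for a matched $b$ and $K\asymp t^{-2}$. This candidate differs from the pilot with probability about $T_N(t)$ at most. Where it follows the pilot, errors are unlikely unless $|\eta|\lesssim t\sqrt\ell$. See Appendix \ref{app:free}.
\end{proof}

In (B), the condition $\alpha s<d/2$ is automatic when $d\ge3$. The next theorem shows that for $d=1$ no method can move this threshold.

\begin{thm}\label{thm:no}
Let $\mu$ be uniform on $[0,1]$, and fix $\alpha,C_a,C_c$. For any sequence of classifiers $g^{(N)}$, there are at most countably many $s\le1$ with $1/2<\alpha s<1$ for which
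\[
\sup_{\eta\in\HH(\mu)}\Ex(g^{(N)})=\mathcal{O}(\MM_N(\mu)).
\]
\end{thm}
\begin{proof}
(Outline) When $\alpha s>1/2$, the least favorable bumps are too few to reveal their width. The classifier then has to consider many widths at the test point, and pure noise imitates a bump at some of them. See Appendix \ref{app:no}.
\end{proof}

\section{Regression}\label{sec:reg}
For regression, the margin condition is replaced by the following one.
\begin{assum}\label{ass:reg}
There are $M,\sigma>0$ such that $|\eta(\x)|\le M$ and $\Var[Y|\X=\x]\le\sigma^2$ for all $\x$.
\end{assum}

\begin{thm}\label{thm:reg}
Let $b$ be matched to $s$. In the statements on $\hat\eta$, let $N\ge4$ and $\ell\ge\max\{M,1/(2s)\}$.

(A) For any $\mu$, under Assumptions \ref{ass:basic} (c) and \ref{ass:reg},
\[
\Ex(\hat\eta_b)\lesssim\E[\delta_N^2(\X)],\qquad\Ex(\hat\eta)\lesssim\E[\delta_N^2(\X)]+\ell^4/N.
\]
If $\mu$ has a density, then $\ell^4/N=o(\E[\delta_N^2(\X)])$.

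(B) Let $s\le1$. For every $\mu$ and $N\ge2$, the minimax excess risk over all distributions with marginal $\mu$ that satisfy \eqref{eq:holder} and Assumption \ref{ass:reg} is $\asymp\E[\delta_N^2(\X)]$.

(C) Let $s>0$, with $C_b$ sufficiently large and $C_d$ sufficiently small. Under Assumptions \ref{ass:basic} (b)--(d) and \ref{ass:reg}, the minimax rate is $N^{-\min\{\beta,2\lambda\}}$ if $\beta\ne2\lambda$, and $N^{-\beta}\ln N$ if $\beta=2\lambda$. Both $\hat\eta_b$ and $\hat\eta$ attain it.
\end{thm}

The proof is in Appendix \ref{app:reg}. By (A) and (B), the tuning-free estimate is minimax rate optimal for every density, every dimension and every $s\le1$. Part (C) removes \eqref{eq:extra} from \cite[Theorem 6]{ZL} and shows that the logarithm there is necessary.

\section{Examples}\label{sec:ex}
We compare guarantees in the setting of \cite{ZL}, with $s=2$, $\alpha=1$ and the Euclidean norm.

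\begin{ex}
Let $f(x)=\frac32\sqrt x$ on $[0,1]$. Conditions (b) and (d) hold with $\beta=3$. Since $\mu(B(x,A))$ is bounded below on $[0,1]$, condition \eqref{eq:extra} with $q=4/5$ holds only up to the exponent $3/5$. Thus \cite[Theorem 3]{ZL} gives $N^{-12/25}$. Theorem \ref{thm:upper} (B) gives $N^{-12/17}$, and Theorem \ref{thm:upper} (C) gives $N^{-8/11}$.
\end{ex}

\begin{ex}
Let $\X$ be standard Gaussian. Condition (d) follows from Jensen's inequality, and $\PP(f(\X)\le m)\asymp m(\ln(1/m))^{d/2-1}$ as $m\to0$. Put $N'=N(\ln N)^{1-d/2}$ and $t_0=(N')^{-2/(d+6)}$. By \eqref{eq:T} below, $T_N(t)\lesssim1/(N't^{1/\lambda})$ for $t_0/\sqrt\ell\le t\le1$. Hence \eqref{eq:general}, and \eqref{eq:free} with $t=t_0/\sqrt\ell$, bound the excess risks of $g_{1/4}$ and $\hat g$ by
\[
C\big((\ln N)^{d/2-1}/N\big)^{4/(d+6)}.
\]
The bound in \cite[Example 1]{ZL} is $N^{-4/(d+6)+\epsilon}$ for each $\epsilon>0$.
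\end{ex}

\section{Conclusion}\label{sec:conc}
Choosing $k$ from the neighbor distances gives the exact minimax rate under the basic assumptions of \cite{ZL} whenever $\beta(s\alpha-d)\le s\alpha$, and a faster rate than that of \cite{ZL} otherwise. In H\"older classes with $s\le1$ and $\alpha s\le1$, the same rule is optimal for each feature distribution in the sense of \eqref{eq:each}. Three questions are not settled here: whether Theorem \ref{thm:upper} (C) is sharp when $\beta(s\alpha-d)>s\alpha$, whether adaptation has a cost when $\beta(s\alpha-d)=s\alpha$, and what replaces Theorem \ref{thm:each} when $s>1$ or $\alpha s>1$.

\appendices

\section{Proof of Theorem \ref{thm:upper}: Convergence rate of the adaptive kNN classifier}\label{app:upper}
Lemmas \ref{lem:delta}--\ref{lem:bumps}, which are used throughout the appendices, are proved in Appendix \ref{app:lemmas}. We write $L=e^sC_c$. For a matched $b$ and $k\le N$, we have $C_ck^{-bs}\le L/\sqrt k$.

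\textbf{Proof of (A).} Fix $\x$ in the support and put $\delta=\delta_N(\x)$. We claim that
\begin{equation}\label{eq:tail}
\PP(|\hat\eta_b(\x)-\eta(\x)|\ge t)\le Ce^{-t^2/(32\delta^2)},\qquad0<t\le1.
\end{equation}
If $t\le4(1+L)\delta$, this holds by the choice of $C$. Otherwise $\delta<1/4$. By Lemma \ref{lem:nn} (3), $k_b\ge\delta^{-2}/4$ except with probability $e^{-1/(8\delta^2)}$. On $\{k_b=k\}$ with $k\ge\delta^{-2}/4$, Lemma \ref{lem:nn} (2) bounds the conditional bias by $2L\delta\le t/2$. Hoeffding's inequality given $\mathcal{F}_k$ then bounds the conditional probability in \eqref{eq:tail} by $2e^{-kt^2/8}$. This proves the claim.

A wrong sign implies $|\hat\eta_b-\eta|\ge|\eta|$. Using $e^{-z^2/32}=\int_z^\infty(u/16)e^{-u^2/32}du$, we get
\[
\Ex(g_b)\lesssim\int_0^\infty ue^{-u^2/32}\,\E[|\eta|\one(|\eta|\le u\delta_N)]\,du
\le\Lambda_N\int_0^\infty ue^{-u^2/32}\max\{1,u\}^{1+\alpha}du\lesssim\Lambda_N.
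\]
Next, $|\eta|=2\int_0^\infty\one(t<|\eta|\le2t)\,dt$. For $u\ge1$, condition (a) therefore gives
\[
\E[|\eta|\one(|\eta|\le u\delta_N)]\le2\int_0^\infty\min\{C_a(2t)^\alpha,T_N(t/u)\}\,dt
\lesssim u^{1+\alpha}\int_0^1\min\{t^\alpha,T_N(t)\}\,dt.
\]

\textbf{Proof of (B).} By (d), $\mu(B(\x,r))\ge cf(\x)r^d$ for $r\le1$. If $\delta_N(\x)>t$, then $Nt^2\mu(B(\x,t^{1/s}))<1$. Hence
\begin{equation}\label{eq:T}
T_N(t)\le\PP\big(f(\X)\le C/(Nt^{1/\lambda})\big)\lesssim N^{-\beta}t^{-\beta/\lambda}.
\end{equation}
Let $t_N=N^{-\lambda\beta/(\lambda\alpha+\beta)}$, so that $t_N^\alpha=N^{-\beta}t_N^{-\beta/\lambda}$. The integral in \eqref{eq:general} is at most a constant times
\[
t_N^{1+\alpha}+N^{-\beta}\int_{t_N}^1t^{-\beta/\lambda}dt\asymp\psi_N.
\]
For later use, we note that
\begin{equation}\label{eq:theta}
Nt_N^{2+\alpha}=N^\theta,\qquad\theta=\frac{s\alpha-\beta(s\alpha-d)}{\beta d+s(\alpha+2\beta)}.
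\end{equation}

\textbf{Proof of (C).} We use an iteration of De Giorgi type. Fix $\x$ in the support and $r\le1$. Put $r_j=r(1+2^{-j})/2$ and $p_j=\mu(B(\x,r_j))$. If $\x'\in B(\x,r_{j+1})$, then $B(\x',2^{-j-2}r)\subset B(\x,r_j)$, so $f(\x')\le C(2^j/r)^dp_j$. By (b),
\[
p_{j+1}\le C(2^j/r)^{d\beta}p_j^\beta.
\]
Since $d\beta+d'=d'\beta$, the numbers $z_j=(2^j/r)^{d'}p_j$ satisfy $z_{j+1}\le C_1z_j^\beta$. If $C_1z_0^{\beta-1}\le1$, then $z_j\le z_0$ for all $j$, so $p_j\to0$. This contradicts $p_j\ge\mu(B(\x,r/2))>0$. Therefore $\mu(B(\x,r))\ge cr^{d'}$, and
\begin{equation}\label{eq:zero}
T_N(t)=0\quad\text{for }t\ge C_2N^{-s/(2s+d')}.
\end{equation}
The bound now follows from \eqref{eq:general}. The exponent of $\psi_N$ is $s(\alpha+1)/(2s+d+s\alpha/\beta)$, while $d'=d+d'/\beta$. So the new exponent is larger if and only if $d'<s\alpha$, that is, $\beta(s\alpha-d)>s\alpha$.

\section{Proof of Theorem \ref{thm:class}: Minimax rate under the tail assumption}\label{app:class}
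The upper bound is Theorem \ref{thm:upper}. For the lower bound, let $h\in\{1,1/2,1/4,\ldots\}$. An \emph{$h$-block} is a unit cube divided into $h^{-d}$ cells of side $h$. The \emph{core} of a cell is the concentric closed cube of side $h/2$. Put
\[
m(h)=1/(Nh^{2s+d}),\qquad h_N=t_N^{1/s},
\]
so that $m(h_N)^\beta=t_N^\alpha\to0$.

On an \emph{active} core we set $f=m(h)$ and $\eta=\pm c_1h^s$, where $c_1\le1/2$ is a small constant. Elsewhere $\eta=0$. The function $\phi=c_1h^s\one_{\rm core}$ satisfies $N\int\phi^2d\mu\le1/4$, so Lemma \ref{lem:assouad} applies to the signs of the active cores.

\textbf{Case 1: $\beta\le1$.} For each dyadic $h\in[h_N,1]$, take $\lceil m(h)^{\beta-1}\rceil$ $h$-blocks with all cores active. Their mass lies between $2^{-d}m(h)^\beta$ and $m(h)^\beta$. The total over $h$ is $\mathcal{O}(t_N^\alpha)$, which is at most $1/2$ for large $N$. Spread the remaining mass uniformly on one more unit cube. Place all these unit cubes at mutual distance at least $1$. We check the four conditions.

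For (a), the nonzero values of $|\eta|$ are at least $c_1t_N$ and have total mass $\mathcal{O}(t_N^\alpha)$.

For (b), if $t<1/2$, then $\PP(f(\X)\le t)\le\sum_{h:m(h)\le t}m(h)^\beta\lesssim t^\beta$. Larger $t$ are covered by $C_b\ge2^\beta$.

For (c), distinct cores in an $h$-block are at distance at least $ch$. So for small $c_1$, we have $|\eta(\x)-\eta(\x')|\le C_c\norm{\x-\x'}^s$ for all $\x,\x'$ in the support.

For (d), a ball of radius $r\le1$ centered in a core meets the cores of the same block in a set of volume at least $cr^d$. For $r\le Ch$ the core containing the center suffices, and for larger $r$ the ball contains at least $c(r/h)^d$ whole cells. The same volume bound holds in the extra cube. Radii $1<r<D$ affect only the constant.

Lemma \ref{lem:assouad} now gives the lower bound
\[
c\sum_hh^sm(h)^\beta=cN^{-\beta}\sum_{h_N\le h\le1}h^{s(1-\beta/\lambda)}\asymp\psi_N.
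\]

\textbf{Case 2: $\beta>1$.} Take one $h$-block with $h_N\le h<2h_N$, and put $m=m(h)$. By \eqref{eq:theta},
\[
m^{\beta-1}h^{-d}=Nh^{2s}m^\beta\asymp N^\theta\ge1.
\]
Among the cells whose first index is odd, activate $\lceil m^{\beta-1}h^{-d}\rceil$ cores. This is possible for large $N$ because $m\to0$. The active mass is $\asymp m^\beta\asymp t_N^\alpha$. Spread the remaining mass uniformly over the cores whose first index is even, where then $f\asymp1$.

Conditions (a)--(c) hold as before. For (d), use the core containing the center if $r\le Ch$. Otherwise the ball contains at least $c(r/h)^d$ even cores. Lemma \ref{lem:assouad} gives the lower bound $ct_N^{1+\alpha}=c\psi_N$.

\section{Proof of Theorem \ref{thm:each}: Optimality for each feature distribution}\label{app:each}
Write $\MM=\MM_N(\mu)$, $r_N=\delta_N^{1/s}$ and $E^h=\{\x:\dist(\x,E)<h\}$. Put $\kappa=\min\{1,C_c\}/2$ and $c_0=C_a\kappa^\alpha/2$.

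\textbf{Step 1: a general lower bound.} Consider finitely many triples $(E_j,h_j,w_j)$, and put $t_j=h_j^s$. Suppose that the sets $E_j^{h_j}$ are disjoint and that
\begin{equation}\label{eq:adm}
r_N\ge h_j\text{ on }E_j,\qquad w_j\ge\frac2{Nt_j^2},\qquad\sum_jw_jt_j^{-\alpha}\le c_0.
\end{equation}
We claim that
\begin{equation}\label{eq:lb}
\MM\gtrsim\sum_jt_j\,\mu(E_j)\min\left\{1,\frac{w_j}{\mu(E_j^{h_j})}\right\},
\end{equation}
where terms with $\mu(E_j)=0$ are omitted.

Apply Lemma \ref{lem:bumps} to each triple. Let $\eta_\mathbf{v}=\sum_iv_i\phi_i$ be the sum of all the resulting bumps with arbitrary signs. Each bump is $s$-H\"older with constant $\kappa$, and at most two bumps contribute to $\eta_\mathbf{v}(\x)-\eta_\mathbf{v}(\x')$. So \eqref{eq:holder} holds. Since $\alpha\le1/s$, we have $\min\{1,a^{1/s}\}\le a^\alpha$ for $a>0$. Thus \eqref{eq:cost} and \eqref{eq:adm} give
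\[
\mu(0<|\eta_\mathbf{v}|\le z)\le2\sum_jw_j\left(\frac z{\kappa t_j}\right)^\alpha\le C_az^\alpha.
\]
Hence $\eta_\mathbf{v}\in\HH(\mu)$, and \eqref{eq:lb} follows from Lemma \ref{lem:assouad} and \eqref{eq:gain}.

\textbf{Step 2: the hard sets.} Fix $\eta\in\HH(\mu)$ and $u\ge1$. Put
\[
\tau=\max\left\{\MM^{\frac1{1+\alpha}},\left(\frac4{c_0N}\right)^{\frac1{2+\alpha}}\right\},\qquad U=8u\max\{1,C_c\}.
\]
For $j\ge0$, let $t_j=2^{-j}/U$, $h_j=t_j^{1/s}$, and
\[
G_j=\{2^{-j-1}<|\eta|\le2^{-j},\ |\eta|\le u\delta_N\},\qquad F_j=G_j^{h_j}.
\]
On $G_j$ we have $\delta_N\ge4t_j$, and so $r_N\ge4h_j$. By Lemma \ref{lem:delta} (1), $r_N\ge h_j$ on $F_j$.

Every point of $F_j^{h_j}$ is within $2h_j$ of a point of $G_j$, and $C_c(2h_j)^s\le2^{-j-2}$. Therefore
\begin{equation}\label{eq:level}
2^{-j-2}<|\eta|\le2^{-j+1}\quad\text{on }F_j^{h_j}.
\end{equation}
This has two consequences. The margin condition gives $\mu(F_j^{h_j})\le C_a(2Ut_j)^\alpha$. Also, the sets $F_j$ are disjoint when $j$ runs through one residue class modulo $3$.

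Let $\mathcal{J}=\{j:t_j>\tau\}$, which is a finite set.

\textbf{Step 3: one scale at a time.} For $j\in\mathcal{J}$, the single triple $(F_j,h_j,c_0t_j^\alpha)$ satisfies \eqref{eq:adm}, because $c_0Nt_j^{2+\alpha}\ge4$. So \eqref{eq:lb} gives $\MM\gtrsim u^{-\alpha}t_j\mu(F_j)$. Hence
\begin{equation}\label{eq:F}
\mu(F_j)\lesssim u^\alpha\tau^{1+\alpha}/t_j.
\end{equation}

\textbf{Step 4: all scales together.} For $j\in\mathcal{J}$, put $w_j=c_0\tau^{1+\alpha}/(2t_j)$. Then
\[
Nt_j^2w_j\ge\frac{c_0}2N\tau^{2+\alpha}\ge2,\qquad
\sum_{j\in\mathcal{J}}w_jt_j^{-\alpha}=\frac{c_0}2\sum_{j\in\mathcal{J}}\left(\frac\tau{t_j}\right)^{1+\alpha}\le c_0.
\]
So Step 1 applies to the triples $(G_j,h_j,w_j)$ in each residue class modulo $3$. By \eqref{eq:F}, the minimum in \eqref{eq:lb} is at least $cu^{-\alpha}$. Adding the three classes, we get $\sum_{j\in\mathcal{J}}t_j\mu(G_j)\lesssim u^\alpha\MM$.

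On $G_j$ with $j\notin\mathcal{J}$, we have $0<|\eta|\le U\tau$. Consequently
\[
\E[|\eta|\one(|\eta|\le u\delta_N)]\le C_a(U\tau)^{1+\alpha}+U\sum_{j\in\mathcal{J}}t_j\mu(G_j)\lesssim u^{1+\alpha}\tau^{1+\alpha}.
\]
Thus $\Lambda_N\lesssim\tau^{1+\alpha}$. Together with Theorem \ref{thm:upper} (A), this proves \eqref{eq:each}.

\textbf{Step 5: distributions with a density.} The Hardy--Littlewood maximal function of a density is finite almost everywhere. So there is $H\ge1$, depending on $\mu$, such that
\[
E=\{\x:\mu(B(\x,r))\le Hr^d\text{ for all }r>0\}
\]
has mass at least $1/2$. By \eqref{eq:delta},
\begin{equation}\label{eq:dens}
\delta_N\ge t:=(HN)^{-\lambda}\quad\text{on }E.
\end{equation}
The condition $\alpha s<d$ means $\lambda<1/(2+\alpha)$. So for large $N$, the triple $(E,t^{1/s},c_0t^\alpha)$ satisfies \eqref{eq:adm}. Then \eqref{eq:lb} gives $\MM\gtrsim(HN)^{-\lambda(1+\alpha)}$, which proves the last statement.

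\section{Proof of Theorem \ref{thm:free}: Convergence rate of the tuning-free classifier}\label{app:free}
We may assume $t\sqrt\ell\le1/8$, since otherwise \eqref{eq:free} is trivial. Choose $b\in\mathcal{B}$ with $0\le1/(2s)-b\le1/\ell$. It is matched to $s$ at sample size $n$. Put $K=\min\{n,\lceil1/(16t^2)\rceil\}$ and $g^\circ=g_{b,K}$.

\textbf{Disagreement with the pilot.} If $\delta_N(\x)\le t$, then $\delta_n(\x)\le2t\le1/4$ by Lemma \ref{lem:delta} (4). Lemma \ref{lem:nn} (3) then gives $\PP(k_b(\x)<K)\le e^{-1/(32t^2)}\le N^{-2}$. Hence
\begin{equation}\label{eq:dis}
\PP(g^\circ(\X)\ne\tilde g(\X))\le T_N(t)+N^{-2}.
\end{equation}

\textbf{Risk of $g^\circ$.} Since $\delta_n\le2\delta_N$, we have $\Lambda_n\le2^{1+\alpha}\Lambda_N$, so $\Ex(g_b)\lesssim\Lambda_N$. If $K=n$, then $g^\circ=g_b$.

Suppose $K<n$, and fix $\x$ in the support. By Lemma \ref{lem:nn} (1) and Hoeffding's inequality, with probability at least $1-2ne^{-2\ell}\ge1-1/N$,
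\[
|\bar Y_k-\bar\eta_k|<2\sqrt{\ell/k}\quad\text{for all }1\le k\le n-1.
\]
Assume this event and $k_b(\x)\ge K$. For $k\le K$ we have $\rho_{k+1}\le\rho_{k_b+1}\le K^{-b}$, so $|\bar\eta_k-\eta(\x)|\le L/\sqrt K$.

If $\eta(\x)\ge(4\sqrt\ell+L)/\sqrt K$, it follows that $\bar Y_k>-2\sqrt{\ell/k}$ for all $k\le K$, and that $\bar Y_K>2\sqrt{\ell/K}$. So $\tilde g(\x)=1$. The negative case is symmetric. As $K^{-1/2}\le4t$, condition (a) yields
\begin{equation}\label{eq:circ}
\Ex(g^\circ)\lesssim\Lambda_N+(t\sqrt\ell)^{1+\alpha}+1/N.
\end{equation}

\textbf{Selection.} Condition on the first half of the data. For a candidate $g$, let $R(g)$ be its conditional risk and let $p=\mu(g\ne\tilde g)$. The difference $S(g)-S(\tilde g)$ is a sum of $n$ independent variables in $[-1,1]$ with second moment $p$. By the Bernstein and Chernoff inequalities \cite{BLM}, with probability at least $1-3e^{-y}$,
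\[
|S(g)-S(\tilde g)-n(R(g)-R(\tilde g))|\le\sqrt{2npy}+y,\qquad\Delta(g)\ge np-\sqrt{2npy}.
\]
The second inequality gives $\sqrt{np}\le\sqrt{\Delta(g)}+\sqrt{2y}$. So the deviation in the first is at most $\sqrt{2y\Delta(g)}+3y$.

With probability at least $1-1/N$, this holds for all candidates. Then \eqref{eq:select} gives
\begin{align*}
n(R(\hat g)-R(\tilde g))&\le S(\hat g)-S(\tilde g)+\sqrt{2y\Delta(\hat g)}+3y\\
&\le S(g^\circ)-S(\tilde g)+\sqrt{2y\Delta(g^\circ)}+3y\\
&\le n(R(g^\circ)-R(\tilde g))+2\sqrt{2y\Delta(g^\circ)}+6y.
\end{align*}
Take expectations, and use Jensen's inequality, \eqref{eq:dis}, \eqref{eq:circ} and $y\lesssim\ell$. This proves \eqref{eq:free}.

\textbf{Proof of (A).} If $\beta(s\alpha-d)<s\alpha$, then $\theta>0$ in \eqref{eq:theta}. Take $t=t_N/\sqrt\ell$. The first two terms of \eqref{eq:free} are $\mathcal{O}(\psi_N)$. By \eqref{eq:T}, the last two are at most
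\[
C\ell^C\sqrt{t_N^\alpha/N}+\ell/N\lesssim\ell^CN^{-\theta/2}t_N^{1+\alpha}\lesssim\psi_N.
\]
If $\beta(s\alpha-d)>s\alpha$, then $\beta>1$. Take $t=C_2N^{-s/(2s+d')}$, so that $T_N(t)=0$ by \eqref{eq:zero}. By Theorem \ref{thm:upper} (C), the first two terms of \eqref{eq:free} are polynomially smaller than $\psi_N$. This proves (A) if $\psi_N$ decays more slowly than $1/N$.

To cover faster rates as well, we sharpen the remainder. This requires larger thresholds only when $\psi_N\le1/N$; in that case (A) is to be read for the rule with $\ell$ replaced by $\ell^2$ in the pilot and with $y$ replaced by $y+\ell^2$. This rule also has no tuning parameter. With the same $t$ and $K$, each exceptional probability above is at most $C(e^{-1/(32t^2)}+Ne^{-\ell^2})$, which is smaller than any power of $N$. The same is true of $\PP(g^\circ(\X)\ne\tilde g(\X))$, since $T_N(t)=0$. Also $K<n$ for large $N$. The pilot argument therefore gives
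\[
\Ex(\tilde g)\lesssim(t\ell)^{1+\alpha}\lesssim\psi_N.
\]
For this rule we also return $\tilde g$ unless the minimum in \eqref{eq:select} is at most $S(\tilde g)-3y$. The first line of the selection bound then gives $R(\hat g)\le R(\tilde g)$ outside an event of probability $e^{-\ell^2}$. Hence $\Ex(\hat g)\lesssim\psi_N$.

The modified rule can in fact be used in all cases. Returning $\tilde g$ adds at most $3y$ to the last line of the selection bound, so \eqref{eq:free} holds for it with $\ell^2$ in place of $\ell$. The proof of (A) for $\theta>0$, now with $t=t_N/\ell$, and the proof of (B) below are unaffected by powers of $\ell$. Thus one tuning-free rule satisfies (A) and (B) in their full ranges.

\textbf{Proof of (B).} Letting $t\to0$ in \eqref{eq:free} gives $\Ex(\hat g)\lesssim\Lambda_N+\sqrt{\ell/N}$. The condition $\alpha s<d/2$ means $\lambda(1+\alpha)<1/2$. By Theorem \ref{thm:each}, both $\sqrt{\ell/N}$ and $N^{-(1+\alpha)/(2+\alpha)}$ are then polynomially smaller than $\MM_N(\mu)$. So (B) follows from \eqref{eq:each}.

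\section{Proof of Theorem \ref{thm:no}: Impossibility of adaptation}\label{app:no}
We mix over scales, as in lower bounds for adaptive testing \cite{Spo}. On $[0,1]$ we have $\delta_N\le N^{-\lambda}$, so $\MM_N(\mu)\lesssim N^{-\lambda(1+\alpha)}$ by \eqref{eq:general}. Suppose the theorem fails. Then there is one constant $C_0$ such that, for infinitely many $s$ in the stated range,
\begin{equation}\label{eq:C0}
\sup_{\eta\in\HH(\mu)}\Ex(g^{(N)})\le C_0N^{-\lambda(1+\alpha)}\quad\text{for all }N.
\end{equation}
Fix $A\ge1$ and $J\ge100e^A$ distinct such values $s_1,\ldots,s_J$. All limits below are as $N\to\infty$.

\textbf{The priors.} Let $\kappa=\min\{1,C_c\}/2$ and $c_2=C_a\kappa^\alpha/4$. Put
\[
\bar h_j=(A/N)^{1/(2s_j+1)},\quad q_j=\lceil1/(c_2\bar h_j^{\alpha s_j})\rceil,\quad p_j=\lceil1/(q_j\bar h_j)\rceil,\quad h_j=1/(p_jq_j).
\]
Since $1/2<\alpha s_j<1$, we have $p_j,q_j\to\infty$ and $p_j/q_j\to0$. Also $h_j\le\bar h_j$ and $h_j/\bar h_j\to1$.

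Divide $[0,1]$ into $p_j$ groups of $q_j$ cells of length $h_j$. The bump of a cell $I$ is $\kappa\dist(\cdot,I^c)^{s_j}$, and the integral of its square is at most $A/N$. Under prior $j$, we activate one cell in each group, uniformly and independently. Then $\eta$ is the sum of the active bumps, multiplied by one fair sign $\varepsilon$.

This $\eta$ satisfies \eqref{eq:holder} with $s=s_j$. For large $N$ it also satisfies
\[
\mu(0<|\eta|\le z)\le\frac2{q_j}\min\left\{1,\frac{(z/\kappa)^{1/s_j}}{h_j}\right\}\le\frac2{q_j}\left(\frac z{\kappa h_j^{s_j}}\right)^\alpha\le C_az^\alpha.
\]

\textbf{The error at a point.} Let $\phi_{j,x}$ be the bump of the cell containing $x$, and let $P_\eta$ be the law of the data under $\eta$. Let $Q_{j,x,\varepsilon}$ be the law of the data under prior $j$, given the sign and given that this cell is active.

Let $\zeta,\zeta'$ be independent copies of the sum of the other active bumps. They share a cell in each group with probability $1/q_j$. Therefore
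\[
1+\chi^2(Q_{j,x,\varepsilon},P_{\varepsilon\phi_{j,x}})=\E\Big(1+\int\zeta\zeta'\Big)^N\le(1+e^A/q_j)^{p_j}\to1.
\]
For $i\ne j$, we have $N\int\phi_{i,x}\phi_{j,x}\le A\min\{h_i,h_j\}/\sqrt{h_ih_j}\to0$. So
\[
1+\chi^2\Big(\frac1J\sum_jP_{\varepsilon\phi_{j,x}},P_0\Big)=\frac1{J^2}\sum_{i,j}\Big(1+\int\phi_{i,x}\phi_{j,x}\Big)^N\le1+\frac{e^A}J+o(1).
\]
Both estimates are uniform in $x$. Total variation is at most $\frac12\sqrt{\chi^2}$. Hence, for each sign, $J^{-1}\sum_jQ_{j,x,\varepsilon}$ is within $0.05+o(1)$ of $P_0$. Put
\[
e_j(x)=\frac12\sum_{\varepsilon=\pm1}Q_{j,x,\varepsilon}(g^{(N)}(x)\ne\varepsilon).
\]
Then $J^{-1}\sum_je_j(x)\ge0.4$ for all $x$ when $N$ is large.

\textbf{The risk.} Some $j$ has $\int_0^1e_j\ge0.4$. The points within $h_j/10$ of an endpoint of their cell have measure $0.2$. So the average excess risk under prior $j$ is
\[
\frac1{q_j}\int_0^1\phi_{j,x}(x)e_j(x)\,dx\ge\frac{0.2\,\kappa}{q_j}\left(\frac{h_j}{10}\right)^{s_j}\ge c\left(\frac AN\right)^{\frac{s_j(1+\alpha)}{2s_j+1}}
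\]
for large $N$, where $c$ depends only on $\alpha,C_a,C_c$. The exponent exceeds $1/2$, so \eqref{eq:C0} gives $C_0\ge c\sqrt A$. Since $A$ is arbitrary, this is a contradiction.

\section{Proof of Theorem \ref{thm:reg}: Regression}\label{app:reg}
\textbf{Proof of (A).} By Lemma \ref{lem:nn}, on $\{k_b=k\}$ with $k\ge1$, the conditional mean square error at $\x$ is at most $(L^2+M^2+\sigma^2)/k$. On $\{k_b=0\}$ it is at most $M^2$. If $\delta=\delta_N(\x)\le1/4$, then
\[
\E[1/\max\{k_b,1\}]\le4\delta^2+e^{-1/(8\delta^2)}\le16\delta^2.
\]
The final bound is trivial if $\delta>1/4$. Integrating over $\x$ proves the claim for $\hat\eta_b$.

For $\hat\eta$ we use a second moment argument for hold-out selection; see \cite{Weg} for results of this type. Condition on the first half of the data. Let $\eta_b'$ be the clipped candidate, and put $e_b=\int(\eta_b'-\eta)^2d\mu$. Let $Z_b$ be the validation average of $(Y-\eta_b'(\X))^2-(Y-\eta(\X))^2$. Then $\E Z_b=e_b$ and $\Var Z_b\le4(\ell^2+\sigma^2)e_b/n$. Hence
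\[
\xi=\sum_{b:e_b>0}(Z_b-e_b)^2/e_b
\]
has mean $\mathcal{O}(\ell^4/N)$, and $|Z_b-e_b|\le(e_b+\xi)/2$ for all $b$. The minimizer $\hat b$ of $Z_b$ thus satisfies $e_{\hat b}\le3e_b+2\xi$ for all $b$.

Take a matched $b\in\mathcal{B}$. Clipping does not increase its error, and $\delta_n\le2\delta_N$. This proves the claim for $\hat\eta$. The last statement of (A) follows from \eqref{eq:dens}, since $2\lambda<1$.

\textbf{Proof of (B).} The upper bound follows from (A). For lower bounds we use targets in $\{-M_0,M_0\}$ with $M_0=\min\{M,\sigma\}$, which satisfy Assumption \ref{ass:reg}. After rescaling, we may take $M_0=1$.

For $j\ge0$, let $E_j=\{2^{-j-1}<r_N\le2^{-j}\}$ and $h_j=2^{-j-2}$. Only finitely many $E_j$ are nonempty. By Lemma \ref{lem:delta} (1), $2^{-j-2}<r_N\le2^{-j+1}$ on $E_j^{h_j}$. So these neighborhoods are disjoint within each residue class modulo $3$.

Apply Lemma \ref{lem:bumps} with $w=\infty$ to each $E_j$ in a class. As in Appendix \ref{app:each}, all signed sums of the bumps satisfy \eqref{eq:holder}. Applying Lemma \ref{lem:assouad} to the best of the three classes gives the lower bound
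\[
c\sum_jh_j^{2s}\mu(E_j)\gtrsim\E[\delta_N^2(\X)].
\]

\textbf{Proof of (C).} By \eqref{eq:T},
\[
\E[\delta_N^2(\X)]\lesssim\int_0^1t\min\{1,N^{-\beta}t^{-\beta/\lambda}\}\,dt.
\]
This has the stated order, which dominates $\ell^4/N$.

If $\beta\le2\lambda$, use Case 1 of Appendix \ref{app:class} with $h_N$ replaced by $N^{-1/(4s+2d)}$. Then $m(h)\le N^{-1/2}$, and (b)--(d) hold as before. Lemma \ref{lem:assouad} gives the lower bound $cN^{-\beta}\sum_hh^{s(2-\beta/\lambda)}$, which has the stated order.

If $\beta>2\lambda$, take one $h$-block, where $h$ is the largest dyadic number with $Nh^{2s+d}\le1$. Put $f=2^d$ and $\eta=\pm c_1h^s$ on its cores. Lemma \ref{lem:assouad} gives $ch^{2s}\asymp N^{-2\lambda}$.

\section{Technical Lemmas and Proofs}\label{app:lemmas}
\begin{lem}\label{lem:delta}
Let $r_N=\delta_N^{1/s}$. Then $N^{-1/2}\le\delta_N\le1$, and:

(1) $|r_N(\x)-r_N(\x')|\le\norm{\x-\x'}$;

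(2) $Nh^{2s}\mu(B(\x,h))\le1$ for $h\le r_N(\x)$;

(3) if $\delta_N(\x)<1$, the closed ball of radius $r_N(\x)$ around $\x$ has mass at least $1/(N\delta_N^2(\x))$;

(4) $\delta_n\le2\delta_N$ if $n\ge N/4$.
\end{lem}
\begin{proof}
The function $r\mapsto Nr^{2s}\mu(B(\x,r))$ is nondecreasing and left continuous. It is less than $1$ for $r<r_N(\x)$, and at least $1$ for $r_N(\x)<r\le1$. Taking limits gives (2) and (3). The inclusion $B(\x,r)\subset B(\x',r+\norm{\x-\x'})$ gives (1). Part (4) follows from $n(2t)^2\ge Nt^2$.
\end{proof}

The conditioning in the next lemma follows Chaudhuri and Dasgupta \cite{CD}.
\begin{lem}\label{lem:nn}
Assume (c), let $b$ be matched to $s$, and fix $\x$ in the support. For $1\le k<N$, let $\mathcal{F}_k$ be generated by the distances and tie-breaking variables of neighbors $k+1,\ldots,N$.

(1) Given $\mathcal{F}_k$, $\bar Y_k$ is distributed as the average of $k$ i.i.d.\ targets. Their mean $\bar\eta_k$ satisfies $|\bar\eta_k-\eta(\x)|\le C_c\rho_{k+1}^s$. Under Assumption \ref{ass:reg}, their variance is at most $M^2+\sigma^2$.

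(2) The event $\{k_b=k\}$ belongs to $\mathcal{F}_k$, and on it $|\bar\eta_k-\eta(\x)|\le L/\sqrt k$.

(3) If $\delta=\delta_N(\x)\le1/4$, then $\PP(k_b<\delta^{-2}/4)\le e^{-1/(8\delta^2)}$.
\end{lem}
\begin{proof}
(1) Let neighbor $k+1$ have distance $\rho$ and tie-breaking variable $z$. Given $\mathcal{F}_k$, the first $k$ neighbors in random order are i.i.d.\ samples conditioned to precede $(\rho,z)$. Their feature distribution is proportional to
\[
(1-z)\mu|_{B(\x,\rho)}+z\mu|_{\bar B(\x,\rho)},
\]
where $\bar B$ is the closed ball. Condition (c) extends to closed balls of positive mass by letting $r\downarrow\rho$. So $\bar\eta_k$ is a convex combination of averages that lie within $C_c\rho^s$ of $\eta(\x)$. The variance bound holds because $\E[Y^2|\X]\le M^2+\sigma^2$.

(2) The event says that $\rho_{k+1}\le k^{-b}$ and $\rho_{j+1}>j^{-b}$ for all $k<j<N$. It therefore belongs to $\mathcal{F}_k$, and the bound follows from (1).

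(3) By Lemma \ref{lem:delta} (3), the number of samples in $\bar B(\x,\delta^{1/s})$ is binomial with mean at least $\delta^{-2}$. By Chernoff's inequality, it exceeds $\delta^{-2}/2$ except with probability $e^{-1/(8\delta^2)}$. For $k=\lceil\delta^{-2}/4\rceil$ we have $k+1\le\delta^{-2}/2$. On that event, $k<N$ and
\[
\rho_{k+1}\le\delta^{1/s}\le k^{-1/(2s)}\le k^{-b},
\]
so $k_b\ge k$.
\end{proof}

The following is a form of Assouad's lemma \cite{Tsy}.
\begin{lem}\label{lem:assouad}
Let $\phi_1,\ldots,\phi_J:\mathbb{R}^d\to[0,1/2]$ be positive on disjoint sets, with $N\int\phi_i^2d\mu\le1/4$. Let $Y\in\{-1,1\}$ have regression function $\eta_\mathbf{v}=\sum_iv_i\phi_i$, where $\mathbf{v}\in\{-1,1\}^J$. Then every classifier has $\max_\mathbf{v}\Ex\ge\frac18\sum_i\int\phi_i\,d\mu$, and every regression estimate has $\max_\mathbf{v}\Ex\ge\frac18\sum_i\int\phi_i^2d\mu$.
\end{lem}
\begin{proof}
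Let $P$ and $P'$ be the laws of the data for two sign vectors that differ only in coordinate $i$. Their Hellinger affinity is
\[
\Big(\int\sqrt{1-\phi_i^2}\,d\mu\Big)^N\ge1-N\int\phi_i^2d\mu\ge\frac34.
\]
By Le Cam's inequality, $\int\min\{dP,dP'\}\ge\frac12(3/4)^2\ge1/4$. At a point with $\phi_i(\x)>0$, the two excess losses of any prediction add up to $\phi_i(\x)$ in classification, and to at least $\phi_i^2(\x)$ in regression. Averaging over $\mathbf{v}$ and integrating over $\x$ completes the proof.
\end{proof}

\begin{lem}\label{lem:bumps}
Let $s\le1$ and $\kappa=\min\{1,C_c\}/2$. Let $E$ be a Borel set of positive mass on which $r_N\ge h>0$. Put $t=h^s$, and let $2/(Nt^2)\le w\le\infty$. There are finitely many functions
\[
\phi_i(\x)=\kappa(a_i-\norm{\x-\x_i})_+^s,\qquad a_i\le h,
\]
positive on disjoint subsets of $E^h$, with $N\int\phi_i^2d\mu\le1/4$, whose sum $\phi$ satisfies
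\begin{align}
\mu(\phi\ge\kappa t/4)&\ge\frac{\mu(E)}{4\cdot17^d}\min\left\{1,\frac w{\mu(E^h)}\right\},\label{eq:gain}\\
\mu(0<\phi\le z)&\le2w\min\left\{1,\left(\frac z{\kappa t}\right)^{1/s}\right\}\quad\text{for all }z>0.\label{eq:cost}
\end{align}
\end{lem}
\begin{proof}
\emph{Centers.} Take a maximal subset $\{\x_i\}$ of $E$ with mutual distances at least $h/4$. The balls $B(\x_i,h/4)$ cover $E$. Put
\[
V_i=\mu(B(\x_i,h/4)),\qquad W_i=\mu(B(\x_i,h)).
\]
By comparing volumes, at most $17^d$ centers lie within $2h$ of a given center, itself included. So the centers split into $17^d$ families, in each of which the balls $B(\x_i,h)$ are disjoint. One family contains a finite subfamily with all $V_i>0$ and
\[
\sum V_i\ge\frac{\mu(E)}{2\cdot17^d},\qquad\sum W_i\le\mu(E^h).
\]
By Lemma \ref{lem:delta} (2), $W_i\le1/(Nt^2)\le w/2$.

\emph{Thinning.} If $\sum W_i\le w$, keep the whole subfamily. Otherwise, sort it by decreasing $V_i/W_i$ and keep the longest initial segment with $\sum W_i\le w$. This segment has $\sum W_i\ge w/2$, and its ratio $\sum V_i/\sum W_i$ is at least that of the subfamily. In both cases the kept centers have $\sum W_i\le w$, and $\sum V_i$ is at least the right side of \eqref{eq:gain}.

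\emph{Radii.} We find balls with small boundary by a rising sun argument. For a kept center, $F(a)=\mu(B(\x_i,a))$ is nondecreasing and left continuous, and hence lower semicontinuous. So $F(a)-2W_ia/h$ attains its minimum over $[0,h]$ at some $a_i$. Its value is $-W_i$ at $a=h$, and exceeds $-W_i$ for $a<h/2$. Thus $a_i\ge h/2$. By minimality,
\[
\mu\{\x:a_i-r\le\norm{\x-\x_i}<a_i\}\le2W_ir/h
\]
for $0<r\le a_i$. For $r>a_i$ this bound is trivial. The left side is also at most $W_i$. Taking $r=(z/\kappa)^{1/s}$ and summing over $i$ gives \eqref{eq:cost}.

On $B(\x_i,h/4)$ we have $\phi_i\ge\kappa(h/4)^s\ge\kappa t/4$, which gives \eqref{eq:gain}. Finally, $N\int\phi_i^2d\mu\le\kappa^2Nt^2W_i\le1/4$.
\end{proof}

\end{document}
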